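\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\bigskip\noindent{\bf #1}\par\nobreak\medskip}

\begin{document}

\title[Transition fronts: a short proof]
{A short proof of existence and non-existence of transition fronts
for bistable and ignition reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zlato\v s's theorems on one-dimensional
reaction-diffusion equations with space- or time-dependent bistable-ignition
reactions, under the original hypotheses. Uniqueness of the transition front
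and convergence to it of front-like and spark-like solutions all follow from
one contraction estimate in an exponentially weighted norm. The construction
of the front is common to all cases, and one explicit formula provides both
the spatially and the temporally periodic pure bistable reactions that have
no transition front.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equations
\begin{equation}\label{X}
u_t=u_{xx}+f(x,u)
\end{equation}
and
\begin{equation}\label{T}
u_t=u_{xx}+f(t,u)
\end{equation}
on the real line, and the way in which the state $1$ invades the state $0$.
All solutions take values in $[0,1]$. To treat the two equations together we
write $f(\xi,u)$, where $\xi=x$ in \eqref{X} and $\xi=t$ in \eqref{T}. The
following setting is that of \cite{Z17}.

\medskip
{\it Hypothesis (H): The function $f$ is $K$-Lipschitz for some $K\ge1$, and
for some $\theta>0$ every $f(\xi,\cdot)$ is non-increasing on $[0,\theta]$
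and on $[1-\theta,1]$. Furthermore,
\[
f_0(u)\le f(\xi,u)\le f_1(u)\qquad\text{on }\R\times[0,1],
\]
where $f_0,f_1$ are Lipschitz, vanish at $0$ and $1$, and
$\int_0^1f_0(u)\,du>0$. Finally, for some $0<\theta_1\le\theta_0<1$ and
$j=0,1$ we have $f_j\le0$ on $(0,\theta_j)$ and $f_j>0$ on $(\theta_j,1)$.}
\medskip

\begin{definition}\label{D1}
Let $f$ satisfy (H). We say that $f$ is {\it pure bistable}, respectively
{\it pure ignition}, if there are an increasing
$\gamma:[0,\infty)\to[0,\infty)$ and numbers
$\tilde\theta_\xi\in[\theta_1,\theta_0]$ for which (a), respectively (b),
holds.

(a) $f_1<0$ on $(0,\theta_1)$, and
$\sgn(u-\tilde\theta_\xi)f(\xi,u)\ge\gamma(\dist(u,\{0,\tilde\theta_\xi,1\}))$
for $u\in[0,1]$.

(b) $f_0=0$ on $(0,\theta_0)$, $f(\xi,u)=0$ for $u\le\tilde\theta_\xi$, and
$f(\xi,u)\ge\gamma(\dist(u,\{\tilde\theta_\xi,1\}))$ for
$u\ge\tilde\theta_\xi$.
\end{definition}

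A {\it right-moving transition front} (see \cite{BH}) is a solution $w$ on
$\R^2$ for which $x_t:=\max\{x\,|\,w(t,x)=\frac12\}$ exists and
\begin{equation}\label{front}
\lim_{x\to-\infty}w(t,x_t+x)=1,\qquad \lim_{x\to\infty}w(t,x_t+x)=0
\end{equation}
uniformly in $t\in\R$. Left-moving fronts are defined by reflection. The
homogeneous reaction $f_0$ has a traveling front $W(x-c_0t)$, and its speed
$c_0>0$ is unique.

In non-periodic ignition media, fronts were constructed in \cite{MRS,NR}, and
their uniqueness and stability were proved in \cite{MNRR}. These papers
assume a constant ignition temperature, as does \cite{SS} for \eqref{T}.
Zlato\v s removed this assumption for $x$-dependent ignition reactions in
\cite{Z13}. In \cite{Z17} he reached the class (H), and also found pure
bistable reactions whose solutions develop a growing plateau, like the
terraces of \cite{DGM}. His first main theorem is the following.

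\begin{theorem}[\cite{Z17}]\label{TX}
Consider \eqref{X} with $f$ satisfying (H).

(i) Define $\theta_1'\in[\theta_0,1)$ by
$\int_{\theta_1}^{\theta_1'}f_0(u)\,du=0$, and suppose that
$f_1(u)<\frac{c_0^2}4u$ on $(0,\theta_1']$. Then, up to time shifts, there is
exactly one right-moving transition front $w$ and exactly one left-moving
transition front $\tilde w$. Their time derivatives are positive, and they
attract exponentially decaying data in the sense of Definition \ref{D2}.

(ii) For pure ignition $f$, the same is true with no condition on $f_1$.

(iii) For some $x$-periodic pure bistable $f$ there is no transition front in
either direction. Moreover, for this $f$ there are $\eps_0,m>0$ such that if
$u(0,\cdot)\ge\frac12\chi_{[-m,m]}$ and $\lim_{x\to\infty}u(0,x)=0$, then
$\eps_0\le u(t,\cdot)\le1-\eps_0$ on an interval whose length grows linearly
as $t\to\infty$.
\end{theorem}

\begin{definition}\label{D2}
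The fronts $w,\tilde w$ {\it attract exponentially decaying data} if for each
$\beta>\theta_0$ there is $l_\beta$, depending only on $f_0,\beta$, such that
the following hold for all $Y,\mu>0$, $a\in\R$, and solutions $u$. Here
$w^\tau(t,x):=w(t+\tau,x)$.

(a) If $\beta\chi_{(-\infty,a]}(x)\le u(0,x)\le e^{-\mu(x-a-Y)}$, then
$\|(u-w^\tau)(t,\cdot)\|_\infty\to0$ as $t\to\infty$ for some $\tau$. The
reflected statement holds with $\tilde w$.

(b) If $L\ge l_\beta$ and
$\beta\chi_{[a-L,a+L]}(x)\le u(0,x)\le e^{-\mu(|x-a|-L-Y)}$, then
$\|(u-w^\tau-\tilde w^{\tilde\tau}+1)(t,\cdot)\|_\infty\to0$ as $t\to\infty$
for some $\tau,\tilde\tau$.
\end{definition}

For \eqref{T}, the shifts in this definition and in the rest of the paper are
instead $w^\tau(t,x):=w(t,x-\tau)$. The second main theorem of \cite{Z17} is
then as follows.

\begin{theorem}[\cite{Z17}]\label{TT}
Consider \eqref{T} with $f$ satisfying (H).

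(i) If $f_1(u)<\frac{c_0^2}4u$ on $(0,\theta_0]$, then up to space shifts
there is exactly one right-moving transition front $w$ and exactly one
left-moving transition front $\tilde w$. They satisfy $w_x<0<\tilde w_x$ and
attract exponentially decaying data.

(ii) For pure ignition $f$, the same is true with no condition on $f_1$.

(iii) Both conclusions of Theorem \ref{TX}(iii) hold for some $t$-periodic
pure bistable $f$.
\end{theorem}

{\it Remark.} Our proof also gives the uniformity noted in \cite{Z17}. The
rates in \eqref{front} depend only on $f_0,f_1,K$ (and on $\gamma$ in (ii)).
Those in Definition \ref{D2} depend in addition only on $\theta,Y,\mu,\beta$.
\smallskip

The longest part of the original proof is uniqueness and convergence, which
\cite{Z17} outlines and \cite[Sections 3 and 4]{Z13} carries out. There one
shows that each front converges to a shift of a special monotone solution,
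makes this convergence uniform by compactness over the class of reactions,
deduces uniqueness, and then repeats the argument for the Cauchy problem.
Theorem \ref{TX}(ii) is quoted from \cite{Z13}, Theorem \ref{TT}(ii) has its
own existence proof, and the two examples in (iii) are built in different
ways.

Here all the positive results come from four lemmas. The main simplification
is to measure errors against the weight $e^{-\mu(x-X(t))}$, with $X(t)$ the
position of the front, {\it without truncating it behind the front}. In this
norm the gap between two shifts of the front that enclose a solution
contracts geometrically (Lemma \ref{L4}). The norm imposes nothing at
$-\infty$, so front-like and spark-like data are a single case. The rate does
not depend on the initial time, so uniqueness follows by sending that time to
$-\infty$. In the existence proof, one moving sub-solution replaces the
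analysis of limiting stationary solutions in \cite[Lemma 2.1]{Z17}. In
particular, we never pass to a limit of reactions.

Several ingredients are borrowed. The datum $v$ below and the comparison of
speeds in Lemma \ref{L2} are from \cite{Z13,Z17}, and the use of time blocks
there follows \cite[Lemma 6.2]{Z17}. Lemma \ref{L3} is a weighted form of
\cite[Lemma 3.2]{Z13}, with barriers of Fife--McLeod type \cite{FM}. The
contraction is a version of Chen's squeezing technique \cite{Chen}. That
technique was applied to transition fronts in \cite{MNRR,SS}, assuming strict
stability of the state $1$, which (H) does not provide. Exponential weights
for traveling waves go back to Sattinger \cite{Sat} (see also \cite{MN}).
Finally, our example uses the mechanism of \cite[Section 4]{Z17}, a strong
reaction placed under a periodic solution. We make it explicit and apply it
to both equations.

\section{Proof of Theorems \ref{TX}(i,ii) and \ref{TT}(i,ii)}

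By reflection it suffices to study right-moving fronts. We set $f=0$ for
$u\notin[0,1]$. Besides the comparison principle and parabolic regularity, we
use three standard facts.

The first is spreading for the homogeneous reaction $f_0$ \cite{AW,FM}, which
\cite{Z17} uses in the same generality. For each $\beta\in(\theta_0,1]$ there
is $l_\beta$ such that the solution of $U_t=U_{xx}+f_0(U)$ with datum
$\beta\chi_{[-l_\beta,l_\beta]}$ tends to $1$ uniformly on $\{|x|\le c't\}$,
for each $c'\in(0,c_0)$. Since $f\ge f_0$, our solutions satisfy
\begin{equation}\label{spread}
u(t,\cdot)\ge\beta\chi_{[y-l_\beta,y+l_\beta]}\quad\Longrightarrow\quad
\lim_{s\to\infty}\,\min_{|x-y|\le c's}u(t+s,x)=1,
\end{equation}
at a rate depending only on $f_0,\beta,c'$.

Second, a difference $z$ of two solutions solves $z_t=z_{xx}+Vz$ with
$|V|\le K$. Splitting $z(t,\cdot)$ into its positive and negative parts
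gives, with $G_s$ the heat kernel,
\begin{equation}\label{heat}
z(t+s,\cdot)\ge e^{-Ks}G_s*z_+(t,\cdot)-e^{Ks}G_s*z_-(t,\cdot).
\end{equation}
Applied to $-z$, this shows that a bound $z\le Me^{-\mu x}$ worsens by at
most the factor $e^{(K+\mu^2)s}$ in time $s$. Note that $0$ and $1$ are
solutions.

Third, if such a $z$ is non-negative on $\R^2$, then the Harnack inequality
\cite{Lie} gives
\begin{equation}\label{harnack}
z(t,x)\le C_{K,R}\,z(t',x')\qquad\text{when }1\le t'-t\le R\text{ and }|x-x'|\le R.
\end{equation}

Below, $C$ and $\kappa$ denote positive constants that may change from line
to line. For now they depend only on $f_0,f_1,K$, and on $\gamma$ in (ii).

\heading{Construction of the front}

Fix $0<2\lambda<c<c_0$ and $\alpha\in(\theta_0,1)$ such that
\begin{equation}\label{alpha}
f_1(u)\le\lambda^2u\ \text{ on }[0,\alpha]\ \text{ in (i)},\qquad\quad
\int_{\theta_1}^\alpha f_0(u)\,du>0\ \text{ for \eqref{X}}.
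\end{equation}
In (i) we take $\alpha$ slightly above $\theta_1'$, respectively $\theta_0$,
and $2\lambda$ close to $c_0$ (recall that $f_1\le0$ near $0$). In (ii) any
choice works.

Pick $b\in(\alpha,1)$ with $\int_0^bf_0>0$. The solution of $v''+f_0(v)=0$
with $v(0)=b$ and $v'(0)=0$ satisfies $(v')^2=2\int_v^bf_0$, so it decreases
to $0$ on a bounded interval. Extended by $b$ to the left and by $0$ to the
right of this interval, it is a non-increasing Lipschitz sub-solution. In the
next two lemmas, $u$ is the solution with $u(0,\cdot)=v$. Then $|u_x|\le C$,
and by comparison $u_t\ge0$ for \eqref{X} and $u_x\le0$ for \eqref{T}.

\begin{lemma}\label{L1}
For each $\eps>0$ there is a constant $s_\eps$ such that $u(t,y)\ge\alpha$
implies $u(t+s,x)\ge1-\eps$ whenever $s\ge s_\eps$ and $|x-y|\le cs$.
\end{lemma}

\begin{proof}
By \eqref{spread} with $c'>c$, it is enough to show $u(t+s_*,\cdot)\ge\alpha$
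on $[y-2l_\alpha,y]$ for a constant $s_*$. For \eqref{T} we can take $s_*=0$,
so consider \eqref{X}.

First, $u(t,\cdot)\ge\theta_1$ on $(-\infty,y]$. Indeed, suppose
$u(t,x)<\theta_1$ with $x<y$. As $u_t\ge0$ and $v'\le0$, we then have
$u<\theta_1$ on the parabolic boundary of $[0,t]\times[x,\infty)$. The
constant $\theta_1$ is a super-solution, so $u(t,y)\le\theta_1<\alpha$, a
contradiction.

Next solve $\phi''-\sigma\phi'+f_0(\phi)=0$ with $\phi(0)=\alpha$ and
$\phi'(0)=0$. If $\sigma=0$, then $\phi''(0)<0$, and
$(\phi')^2=2\int_\phi^\alpha f_0>0$ while $\theta_1\le\phi<\alpha$, by
\eqref{alpha}. So $\phi$ falls to $\theta_1$ on both sides of $0$ with
non-zero slope, and this persists for a small $\sigma>0$. After a translation
we obtain $\phi$ on some interval $[0,r]$, with $\phi(0)=\phi(r)=\theta_1$
and $\max\phi=\alpha$.

The function $\phi(x-y+\sigma s)$ is a sub-solution on
\[
\{(s,x)\,|\,s\ge0,\ x\le y,\ 0\le x-y+\sigma s\le r\}.
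\]
On the boundary of this set it equals $\theta_1$, except at $x=y$, where it
is at most $\alpha$. Since $u_t\ge0$, it lies below $u(t+s,x)$ on the
boundary, and hence on the whole set. Its maximum passes over each point of
$[y-2l_\alpha,y]$ by the time $s_*:=(r+2l_\alpha)/\sigma$, and $u_t\ge0$
finishes the proof.
\end{proof}

Define the non-decreasing function
\[
X(t):=\max\{x\,|\,u(s,x)\ge\alpha\text{ for some }s\in[0,t]\},
\]
which is finite by \eqref{heat}.

\begin{lemma}\label{L2}
For all $t,s\ge0$ and $\eps>0$, and with constants $R_\eps$, we have
\begin{gather}
cs-C\le X(t+s)-X(t)\le Cs+C,\label{speed}\\
u(t,x)\le Ce^{-\lambda(x-X(t))}\qquad\text{for }x\in\R,\label{ahead}\\
u(t,x)\ge1-\eps\qquad\text{for }X(0)\le x<X(t)-R_\eps.\label{behind}
\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{L1} gives $X(t+T)\ge X(t)+cT$ for all $T\ge s_{1-\alpha}$, hence
the lower bound in \eqref{speed}. Take such a $T\ge1$, and let $y:=X(t+T)$
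and $Q:=[t,t+T]\times[y,\infty)$. Then $u\le\alpha$ on $Q$. Let $J$ be the
set of times $s$ such that $f(\xi,u)>\lambda^2u$ at some point $(s,x)\in Q$.
We claim that
\begin{equation}\label{J}
|J|\le C\sqrt T.
\end{equation}

In (i), $J$ is empty by \eqref{alpha}. In (ii), $f(\xi,a)>\lambda^2a$ forces
$a\ge\tilde\theta_\xi+\lambda^2\theta_1/K$, so that
\[
f(\xi,\cdot)\ge\eta:=\gamma\big(\min\{\lambda^2\theta_1/K,\,1-\alpha\}\big)>0
\qquad\text{on }[a,\alpha].
\]
Therefore, for each $s\in J$ there is $x_*$ such that $f(\xi,u)\ge\eta$ on
$J_s\times\{x_*\}$, where $J_s:=J\cap[s,t+T]$. For \eqref{X}, take the point
$x$ from the definition of $J$ and use $u_t\ge0$. For \eqref{T}, take $x_*=y$
and use $u_x\le0$. Since $|u_x|\le C$, we get $f(\xi,u)\ge\eta/2$ on
$J_s\times[x_*,x_*+\kappa]$. As $f\ge0$, Duhamel's formula now yields
$1\ge u(t+2T,x_*)\ge\kappa|J_s|/\sqrt T$, which proves \eqref{J}.

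Let $m(t):=\sup_xe^{\lambda(x-X(t))}u(t,x)$. On $Q$ we have
$u_s\le u_{xx}+(\lambda^2+K\chi_J(s))u$, so comparison gives there
\[
u(s,x)\le\max\{e^{-\lambda cT}m(t),1\}\,
e^{-\lambda(x-y)+2\lambda^2(s-t)+K|J\cap[t,s]|}.
\]
By \eqref{J} and $c>2\lambda$, we can fix a constant $T$ for which
$2\lambda^2T+K|J|\le\lambda cT$. Then
\[
m(t+T)\le\max\{m(t),e^{\lambda cT}\}.
\]
Also $m(t+s)\le e^{(K+\lambda^2)s}m(t)$ by \eqref{heat}, so $m$ is bounded.
This is \eqref{ahead}, and \eqref{heat} then gives the upper bound in
\eqref{speed}.

Finally, let $X(0)\le x<X(t)-R$. By \eqref{speed} there is $t'\in[0,t]$ with
$|X(t')-x|\le C$ and $t-t'\ge R/C-C$. At the point $X(t')$, the solution has
reached $\alpha$ by time $t'$. So Lemma \ref{L1} gives \eqref{behind} when
$R$ is large.
\end{proof}

These estimates hold with the same constants if we start from any translate
of $v$ at any time. For \eqref{X}, start from $v(\cdot+n)$ and shift the
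solution in time. For \eqref{T}, start at time $-n$ and shift it in space. By
\eqref{speed}, the shifts can be chosen so that the resulting solutions $u_n$
have positions $X_n$ with $|X_n(0)|\le C$. Their initial times and initial
positions then tend to $-\infty$. By parabolic regularity and Helly's
theorem, along a subsequence $u_n$ converges to a solution $w$ on $\R^2$, and
$X_n$ converges pointwise. From now on $X$ denotes the latter limit.

The pair $(w,X)$ satisfies \eqref{speed}--\eqref{behind} for all $t\in\R$,
with no lower restriction on $x$ in \eqref{behind}. Hence $w$ is a transition
front. Its shift $w^\tau$ satisfies the same bounds with position
$X^\tau(t):=X(t+\tau)$ for \eqref{X} and $X^\tau(t):=X(t)+\tau$ for
\eqref{T}, and it is non-decreasing in $\tau$.

Let $\dot w^\tau:=\partial_\tau w^\tau$, so that $\dot w$ is $w_t$,
respectively $-w_x$. We claim that for each $R$,
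\begin{equation}\label{slope}
\kappa_R\,\chi_{[-R,R]}(x-X(t))\le\dot w(t,x)\le C\min\{1,e^{-\lambda(x-X(t))}\}.
\end{equation}
Indeed, \eqref{harnack} holds for $(w^h-w)/h$, hence for $\dot w$. By the
mean value theorem, $\dot w^\tau(t+1,x)\le w^1(t+1,x)$ for some
$\tau\in(0,1)$, so \eqref{harnack} and \eqref{ahead} give the upper bound. At
the point $(t-1,X(t-1)-R_{1/4}-1)$ we have $w\ge\frac34$ and
$w^{-S}\le\frac14$ for a large constant $S$. Thus $\dot w^\tau\ge\frac1{2S}$
there for some $\tau\in(-S,0)$, and \eqref{harnack} gives the lower bound. In
particular $\dot w>0$, as the theorems assert.

\heading{Contraction in a weighted norm}

Fix $\mu\in(0,\lambda/2]$, and allow constants to depend also on
$\theta,\mu$. Let
\[
E(t,x):=e^{-\mu(x-X(t))},\qquad\omega:=\mu(c-\mu)>0,
\]
and define $E^\tau$ in the same way from $X^\tau$. By \eqref{speed}, the heat
flow decays relative to $E$:
\begin{equation}\label{decay}
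e^{\mu^2s}E(t,\cdot)\le Ce^{-\omega s}E(t+s,\cdot)\qquad\text{for }s\ge0.
\end{equation}
From now on, $u$ is an arbitrary solution on $[t_0,\infty)\times\R$.

\begin{lemma}\label{L3}
There is a constant $A\ge1$ such that, for either sign, if $0<\delta\le1/A$
and $\pm(u-w)\le\delta E$ at time $t_0$, then
\[
\pm(u-w^{\pm A\delta})(t,x)\le A\delta\,e^{\mu^2(t-t_0)}E(t_0,x)
\qquad\text{for }t\ge t_0,\ x\in\R.
\]
The same $A$ works for each pair $(w^\tau,E^\tau)$ in place of $(w,E)$.
\end{lemma}

\begin{proof}
We only use \eqref{speed}--\eqref{behind} and \eqref{slope}, which all shifts
of $w$ share. Write $s=t-t_0$. Fix $R$ so that for all $|\tau|\le1$ we have
$w^\tau\ge1-\frac\theta2$ to the left of the strip $\{|x-X(t)|\le R\}$ and
$w^\tau\le\frac\theta2$ to the right of it. For a large constant $\Lambda$,
define a solution $H$ of the heat equation and a point $y$ by
\[
H(t,x):=\Lambda\delta\,e^{\mu^2s}E(t_0,x)=\tfrac\theta2\,e^{-\mu(x-y-\mu s)}.
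\]
We choose $A$ after $\Lambda$, and note that $X(t_0)-y\to\infty$ as
$A\to\infty$. On $\Omega:=\{s\ge0,\ x\ge y+\mu s\}$, where
$H\le\frac\theta2$, we compare $u$ with
\[
z^\pm:=w^{\pm\tau(t)}\pm H,\qquad\tau(t):=A\delta(1-e^{-\omega s})\in[0,1].
\]
We have
\[
\pm\big[z^\pm_t-z^\pm_{xx}-f(\xi,z^\pm)\big]
=\tau'\dot w^{\pm\tau}\mp\big[f(\xi,z^\pm)-f(\xi,w^{\pm\tau})\big].
\]
Outside the strip this is non-negative, because $f(\xi,\cdot)$ is
non-increasing on $(-\infty,\theta]$ and on $[1-\theta,\infty)$. Inside the
strip, \eqref{slope} and \eqref{decay} bound it below by
$(\kappa A-C\Lambda)\delta e^{-\omega s}$, which is non-negative for large
$A$.

The inequality $\pm(u-z^\pm)\le0$ holds at $s=0$, and it remains to check it
on the line $x=y+\mu s$. For large $A$ this line lies to the left of the
strip, since $\mu<c$, so $z^+\ge1$ on it. For the minus sign it suffices to
have $u\ge1-\frac\theta2$ on the line. Now
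\[
u(t_0,y+x)\ge w(t_0,y+x)-\tfrac\theta{2\Lambda}e^{-\mu x}.
\]
Taking $\Lambda$ and then $A$ large thus makes $u(t_0,\cdot)$ as close to $1$
as we like on as long an interval centered at $y$ as we like. The required
bound then follows from \eqref{spread} for $s\ge C$, and from \eqref{heat}
with $z=u-1$ for $s\le C$.

Hence $\pm(u-w^{\pm A\delta})\le\pm(u-w^{\pm\tau(t)})\le H$ on $\Omega$.
Outside $\Omega$ we have $\pm(u-w^{\pm A\delta})\le1\le\frac2\theta H$. The
lemma follows once $A\ge2\Lambda/\theta$.
\end{proof}

In the next lemma, constants may also depend on $\beta,Y$, but not on
$u,t_0,y$.

\begin{lemma}\label{L4}
Suppose that $\beta>\theta_0$ and
\begin{equation}\label{data}
\beta\chi_{[y-l_\beta,y+l_\beta]}(x)\le u(t_0,x)\le e^{-\mu(x-y-Y)}.
\end{equation}
Then there is $\tau_*$ with $|X^{\tau_*}(t_0)-y|\le C$ such that
\begin{equation}\label{rate}
|u-w^{\tau_*}|\le Ce^{-\kappa(t-t_0)}E^{\tau_*}\qquad\text{for }t\ge t_0+C,\ x\in\R.
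\end{equation}
Moreover, $\sup_{x\ge y}|u-w^{\tau_*}|(t_0+s,x)\to0$ as $s\to\infty$,
uniformly in $u,t_0,y$.
\end{lemma}

\begin{proof}
{\it Step 1: enclosing $u$ between two shifts.} By \eqref{ahead} and
$\mu<\lambda$, the function $w-E/A$ is negative for $|x-X(t)|\ge C$, and so
it is at most $1-\kappa$ everywhere. Let $t_1:=t_0+s_1$, and replace $w$ by a
shift for which $|X(t_1)-y|\le C$. If $s_1$ is a large enough constant, then
\eqref{spread} gives $u\ge w-E/A$ at time $t_1$. At that time \eqref{heat}
also gives $u\le CE\le E^{M-1}/A$, for a large constant $M\ge1$. Lemma
\ref{L3} with $\delta=1/A$, applied to $w$ and to $w^{M-1}$, now yields for
$t\ge t_1$,
\begin{equation}\label{enclose}
w^{-M}-Ce^{\mu^2(t-t_1)}E(t_1,\cdot)\le u\le w^M+Ce^{\mu^2(t-t_1)}E(t_1,\cdot).
\end{equation}

All shifts $w^r$ to which we apply Lemma \ref{L3} or \eqref{slope} below have
$|r|\le4M$, hence $|X^r-X|\le C$. So Lemma \ref{L3} and \eqref{decay} provide
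a constant $B$ such that for $\delta\le1/B$,
\begin{equation}\label{stable}
\pm(u-w^r)\le\delta E\ \text{ at time }t\quad\Longrightarrow\quad
\pm(u-w^{r\pm B\delta})\le B\delta e^{-\omega s}E\ \text{ at time }t+s.
\end{equation}

{\it Step 2: contraction.} We find constants $\eps,\rho,T>0$ with the
following property. Let $\sigma,\tau\in[-4M,4M]$ and
$h:=\tau-\sigma\in(0,2M]$, and suppose that at some time $t$,
\begin{equation}\label{trap}
w^\sigma-\eps hE\le u\le w^\tau+\eps hE.
\end{equation}
Then \eqref{trap} holds at time $t+T$ with $(1-\rho)h$ in place of $h$ and
with one of the pairs
\begin{equation}\label{pairs}
(\sigma-\tfrac12\rho h,\ \tau-\tfrac32\rho h),\qquad
(\sigma+\tfrac32\rho h,\ \tau+\tfrac12\rho h)
\end{equation}
in place of $(\sigma,\tau)$.

By \eqref{slope}, at time $t$ we have $(w^\tau-u)+(u-w^\sigma)\ge\kappa h$ on
$[X(t),X(t)+1]$. So one of the two terms has integral at least $\kappa h/2$
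over this interval. Say it is the first; the other case is symmetric and
leads to the second pair. Let $I:=[X(t+1)-R,X(t+1)+R]$ and $\rho\le\frac12$.
At time $t+1$, \eqref{heat} gives
\[
w^\tau-u\ge\kappa_Rh\chi_I-C_1\eps hE,\qquad u-w^\sigma\ge-C_1\eps hE,
\]
while \eqref{slope} and $\lambda\ge2\mu$ give
\[
w^\tau-w^{\tau-2\rho h}\le C_1\rho h\,(\chi_I+e^{-\mu R}E).
\]
Here $C_1$ does not depend on $R,\rho,\eps$, and $\kappa_R$ does not depend
on $\rho,\eps$. Choose $R,T\ge1$ so that $e^{-\mu R}$ and $e^{-\omega(T-1)}$
are at most $(4BC_1)^{-1}$, and then let
\[
\rho:=\min\{\kappa_R/C_1,\ 1/(2M)\},\qquad\eps:=\rho e^{-\mu R}.
\]
With $\delta:=2C_1\eps h$, the three inequalities show that
\[
w^\sigma-\delta E\le u\le w^{\tau-2\rho h}+\delta E\qquad\text{at time }t+1.
\]
Our choices give $B\delta\le\frac12\rho h\le1$ and
$B\delta e^{-\omega(T-1)}\le\frac12\eps h\le\eps(1-\rho)h$. So \eqref{stable}
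with $s=T-1$ proves the property.

{\it Step 3: iteration.} By \eqref{enclose} and \eqref{decay}, the pair
$(-M,M)$ satisfies \eqref{trap} at some time $t_2\le t_0+C$. Step 2 then
gives \eqref{trap} at the times $t_2+kT$, with gaps $h_k=2M(1-\rho)^k$. By
\eqref{pairs}, each endpoint moves by at most $\sum_k\frac32\rho h_k=3M$ in
total, so it stays in $[-4M,4M]$. The endpoints have a common limit $\tau_*$,
and at step $k$ they are within $\frac32h_k$ of it. Since $\dot w^r\le CE$,
we get $|u-w^{\tau_*}|\le Ch_kE$ at time $t_2+kT$. Using \eqref{heat} between
these times, we obtain \eqref{rate}.

For any fixed $R$, \eqref{rate} gives uniform convergence on
$\{x\ge X(t)-R\}$. On $\{y\le x\le X(t)-R\}$, both $w^{\tau_*}$ and $u$ are
close to $1$ when $R$ and $t-t_0$ are large. For $u$ this follows from
\eqref{spread} where $x\le y+c(t-t_0)$, and elsewhere from \eqref{behind} and
\eqref{enclose}, whose error term is there at most $Ce^{-\omega(t-t_0)}$.
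This proves the last claim.
\end{proof}

\heading{Convergence and uniqueness}

Since $u\le1$, we may assume $\mu\le\lambda/2$ in Definition \ref{D2}. In
case (a), Lemma \ref{L4} with $y=a-l_\beta$ gives $u-w^\tau\to0$ uniformly on
$[y,\infty)$ for some $\tau$. On $(-\infty,y]$ both functions tend to $1$
uniformly, by \eqref{spread} and \eqref{behind}. In case (b), the same
argument with $y=a+L-l_\beta\ge a$ shows that $u-w^\tau\to0$ uniformly on
$[a,\infty)$ and $w^\tau\to1$ uniformly on $(-\infty,a]$. Together with the
reflected statements for $\tilde w$, this is (b).

Now let $u$ be any right-moving transition front, with $x_t$ as in
\eqref{front}, and let constants depend on $u$. We first show that $u$ decays
exponentially (compare \cite[Lemma 3.1]{Z13}). We have
\[
x_t\ge x_s+c(t-s)-C\qquad\text{for }s\le t,
\]
by \eqref{front} combined with \eqref{spread} when $t-s$ is large, and with
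\eqref{heat} otherwise. Fix $t$ and let $y:=x_t+L$, with $L$ a large
constant. In the region $\{(s,x)\,|\,s\le t,\ x\ge y-\mu(t-s)\}$ we then have
$x-x_s\ge L-C+(c-\mu)(t-s)$. So there $u\le\theta$, hence $u_s\le u_{xx}$,
and $u\to0$ uniformly as $s\to-\infty$. The maximum principle gives
$u(s,x)\le e^{-\mu(x-y+\mu(t-s))}$ in this region, and thus
\[
u(t,x)\le e^{-\mu(x-x_t-L)}\qquad\text{on }\R^2.
\]

Consequently $u$ satisfies \eqref{data} at every time $t_0$, with
$\beta=\alpha$ and one fixed $Y$. Lemma \ref{L4} with $t_0=-n$ gives $\tau_n$
such that
\[
|u-w^{\tau_n}|\le Ce^{-\kappa(t+n)}E^{\tau_n}\qquad\text{for }t\ge C-n.
\]
If $w^{\tau_n}(0,y_n)=\frac12$, then $|y_n-X^{\tau_n}(0)|\le C$, and so
$u(0,y_n)\to\frac12$. Hence $y_n$, and with it $\tau_n$, is bounded. Letting
$n\to\infty$ along a subsequence with $\tau_n\to\tau$ yields $u=w^\tau$.
This completes the proof of (i) and (ii) in both theorems. \qed

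\section{Proof of Theorems \ref{TX}(iii) and \ref{TT}(iii)}

We construct $f$ so that a small positive level of $u$ advances with speed at
least $3$, while the level $\frac12$ advances with speed at most $2$. Let
\[
p(\xi):=\begin{cases}\frac14+\frac18\cos\xi&\text{for \eqref{X}},\\[2pt]
\frac14+\frac18\sin\xi&\text{for \eqref{T}},\end{cases}
\qquad\quad q(\xi):=p(\xi)-\tfrac18\cos\xi\in(\tfrac1{16},\tfrac7{16}),
\]
and let $g_r(u):=\max\{-u,\min\{u-r,1-u\}\}$. This is a $1$-Lipschitz
bistable function with zeros $0,r,1$ and $\int_0^1g_r=\frac14(1-2r)$. Since
$g_{q(\xi)}(p(\xi))=\frac18\cos\xi$, in both cases $p$ solves
$p_t=p_{xx}+g_q(p)$. Next put
\[
\phi(x):=\tfrac1{32}\cos(\tfrac\pi2x)\,\chi_{[-1,1]}(x),\qquad
a:=\tfrac12\min\big\{e^{-t}(G_t*\phi)(x)\,\big|\,1\le t\le2\pi+1,\ |x|\le7\pi\big\},
\]
so that $0<a<\frac1{64}$. With $N:=\frac{\pi^2}4+\log\frac1a$ and
$\tilde\theta_\xi:=\max\{a,\,q(\xi)-(\cos\xi)_+\}$, our reaction is
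\begin{equation}\label{example}
f(\xi,u):=\max\big\{g_{q(\xi)}(u),\ N\min\{u-\tilde\theta_\xi,\ p(\xi)-u\}\big\}
\qquad(0\le u\le1).
\end{equation}

It is Lipschitz and $2\pi$-periodic in $\xi$, and it equals $-u$ on
$[0,\frac a2]$ and $1-u$ on $[\frac34,1]$. For each $\xi$ we have either
$\tilde\theta_\xi<q<p$ or $p\le q=\tilde\theta_\xi$. So $f(\xi,\cdot)$ is
negative on $(0,\tilde\theta_\xi)$ and positive on $(\tilde\theta_\xi,1)$.
Hence $f$ is pure bistable, with $f_0=g_{7/16}$, $f_1=\max_\xi f(\xi,\cdot)$,
$\theta_0=\frac7{16}$ and $\theta_1=a$; a suitable $\gamma$ exists by
continuity and periodicity. Besides $f\ge-u$, we need
\begin{align}
f(\xi,u)&=g_{q(\xi)}(u)&&\text{if }u\ge p(\xi),\label{weak}\\
f(\xi,u)&\ge N(u-a)&&\text{if }u\le\tfrac1{16}\text{ and }\dist(\xi,2\pi\Z)\le1.\label{strong}
\end{align}
In \eqref{weak}, the alternative above shows that the second entry of the
maximum in \eqref{example} is at most $\min\{0,u-q\}\le g_q(u)$. In
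\eqref{strong}, we have $\tilde\theta_\xi=a$ because $\cos\xi>\frac12$, and
$p-u\ge\frac1{16}\ge u-a$.

Let now $u(0,\cdot)\ge\frac12\chi_{[-1,1]}$ and $\lim_{x\to\infty}u(0,x)=0$.
Choose $x_0$ so that $u(0,\cdot)\le\frac18$ on $[x_0,\infty)$. By
\eqref{weak}, $p$ is a solution and $f(\xi,\cdot)$, extended by $0$, is
$1$-Lipschitz on $[p(\xi),\infty)$. So $p+e^{2t+x_0-x}$ is a super-solution,
and it lies above $u$ at $t=0$. As $p\le\frac38$, this gives
\begin{equation}\label{slow}
u(t,x)\le\tfrac12\qquad\text{for }x\ge2t+x_0+3.
\end{equation}

For the lower bound, call $(t',x')\in(2\pi\Z)^2$ {\it occupied} if
$u(t',\cdot)\ge\phi(\cdot-x')$. The origin is occupied. If $(t',x')$ is
occupied, then $f\ge-u$ and the definition of $a$ give
\begin{equation}\label{box}
u\ge2a\qquad\text{on }[t'+1,t'+2\pi+1]\times[x'-7\pi,x'+7\pi].
\end{equation}
Let $t'':=t'+2\pi$, and let $x''\in2\pi\Z$ satisfy $|x''-x'|\le6\pi$. On
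$[t''-1,t'']\times[x''-1,x''+1]$, the function
\[
z(t,x):=a+a^{t''-t}\phi(x-x'')\le\tfrac1{16}
\]
solves $z_t=z_{xx}+N(z-a)$. Both $t$ and $x$ are within $1$ of $2\pi\Z$ here,
so by \eqref{strong} it is a sub-solution for either equation. On the
parabolic boundary we have $z\le2a\le u$ by \eqref{box}. Hence $(t'',x'')$ is
occupied. By induction, $(2\pi j,2\pi k)$ is occupied whenever $|k|\le3j$,
and \eqref{box} yields
\[
u(t,x)\ge2a\qquad\text{for }t\ge1\text{ and }|x|\le3t.
\]

Together with \eqref{slow}, this shows that $2a\le u(t,\cdot)\le\frac12$ on
$[2t+x_0+3,\,3t]$ for all large $t$. This is the second claim of (iii), with
$\eps_0=2a$ and $m=1$. A right-moving transition front would satisfy our
assumptions on $u$ after a spatial translation by a multiple of $2\pi$, and
the conclusion would contradict \eqref{front}. The equation is invariant
under $x\mapsto-x$, so there is no left-moving front either. \qed

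\end{document}
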